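\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\graph}{\mathtt{G}}
\newcommand{\errors}{\mathtt{E}}
\newcommand{\dl}{\mathtt{l}}
\newcommand{\dr}{\mathtt{r}}
\newcommand{\ed}{\mathtt{e}}
\newcommand{\fd}{\mathtt{f}}
\newcommand{\tO}{\tilde O}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pbad}{p_{\mathrm{bad}}^{(\ell)}}
\newcommand{\EEx}{\hfill$\Diamond$}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Exchange of Limits: Belief Propagation\\ Below and Above the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study message-passing decoding of regular low-density parity-check codes when the number of iterations tends to infinity before the blocklength does. Korada and Urbanke showed, for certain decoders with bounded messages and for sufficiently good channels, that this limit agrees with density evolution. They pointed to empirical evidence that the two agree for every channel parameter.

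We prove that below the threshold the limits can be exchanged for unmodified belief propagation, for every binary-input memoryless output-symmetric channel and every variable degree at least three. Even the block error probability vanishes. We also reach the density evolution threshold for Gallager's algorithm B and for bounded min-sum decoding on the binary symmetric channel, and we prove the block error conjecture of Korada and Urbanke.

Above the threshold the exchange is false in general. For every variable degree at least three and every sufficiently large check degree, we exhibit channels on which belief propagation, run for long enough, has a strictly larger bit error probability than density evolution predicts.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Let $\graph$ be drawn from the regular ensemble LDPC$(n,\dl,\dr)$, that is, from the configuration model, where $\dr>\dl\ge3$. Suppose that it is used over a binary-input memoryless output-symmetric (BMS) channel with parameter $\epsilon$, together with a symmetric message-passing (MP) decoder. Write $P_b(\graph,\epsilon,\ell)$ and $P_B(\graph,\epsilon,\ell)$ for the bit and block error probabilities after $\ell$ parallel iterations. Background can be found in \cite{RiU08}. Density evolution (DE) determines the first of the two quantities
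\begin{equation}\label{eq:two}
\lim_{\ell\to\infty}\lim_{n\to\infty}\bE[P_b(\graph,\epsilon,\ell)],
\qquad
\lim_{n\to\infty}\limsup_{\ell\to\infty}\bE[P_b(\graph,\epsilon,\ell)].
\end{equation}
The second describes a decoder that keeps running long after it has met the cycles of the graph. Are they equal?

Korada and Urbanke \cite{KoU} gave sufficient conditions for both to vanish. Building on the expansion arguments of Burshtein and Miller \cite{BuM}, they treated Gallager's algorithm B (GalB) and bounded versions of min-sum (MS) and belief propagation (BP) for $\dl\ge5$. For smaller degrees they reached the threshold of an auxiliary decoder, which lies below the DE threshold. They asked whether this gap can be closed, and they made a conjecture about the block error probability. Apart from the erasure channel, their conditions do not cover BP itself, whose messages are unbounded. They also noted that experiments suggest equality in \eqref{eq:two} for all $\epsilon$, and that finite-length scaling relies on it.

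Several other works are close to ours. Lentmaier, Truhachev, Zigangirov and Costello \cite{LTZC} and Jin and Richardson \cite{JiR} related block and bit thresholds for a suitably chosen number of iterations. We borrow from this line of work the use of the doubly exponential convergence of DE. Kudekar, Richardson and Iyengar \cite{KRI} studied stability and block thresholds for saturated BP, and Montanari \cite{Mon} studied the BP error floor in the presence of degree-two nodes. Cooley, Lee and Ravelomanana \cite{CLR} showed that finite-alphabet message passing on sparse random graphs stays close to a distributional fixed point for all times, provided that the distributional update is a contraction near that point. Our Theorem~\ref{th:marking} is of the same kind as theirs, with a different proof. Their theorem does not address real-valued messages or block errors.

\subsection{Summary of Main Result}
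We say that \emph{decoding succeeds uniformly} if
\begin{equation}\label{eq:uniform}
\lim_{t\to\infty}\limsup_{n\to\infty}\sup_{\ell\ge t}\bE[P_b(\graph,\epsilon,\ell)]=0.
\end{equation}
In this case both limits in \eqref{eq:two} vanish, as does every joint limit with $\ell(n)\to\infty$. We prove the following.
\begin{enumerate}
\item For BP on any BMS channel, decoding succeeds uniformly whenever DE succeeds, and $\lim_n\limsup_\ell\bE[P_B]=0$ (Theorem~\ref{th:bp}).
\item The same holds for decoders whose good messages have finite memory (Theorem~\ref{th:memory}). This contains the conjecture at the end of \cite[Sec.~II]{KoU}. It also covers bounded MS on the binary symmetric channel (BSC) up to its DE threshold.
\item For GalB on the BSC, decoding succeeds uniformly up to the DE threshold, for all $\dl\ge3$ (Corollary~\ref{cor:galb}).
\item For BP above the threshold, equality in \eqref{eq:two} can fail, for every $\dl\ge3$ (Theorem~\ref{th:fail}).
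\end{enumerate}
For the $(3,6)$ ensemble, using the numerical values in \cite{KoU}, the admissible crossover probability grows from $0.0336$ to $0.0394$ for GalB and from $0.031$ to $0.063$ for MS$(2)$. These are the DE thresholds, so \eqref{eq:uniform} fails beyond them.

\subsection{Outline}
In Section~\ref{sec:cycles} we use the fact that for $O(\log\log n)$ iterations no message sees more than one cycle. Section~\ref{sec:marking} handles decoders that a single cycle can trap. Section~\ref{sec:fail} contains the counterexample. Two of its ingredients are proved in the Appendix.

Throughout, the all-one codeword is sent, logarithms are natural, and
\[
d=\dl-1,\qquad N=d(\dr-1),\qquad m=n\dl/\dr .
\]

\section{Sufficient Conditions Based on the Scarcity of Short Cycles}\label{sec:cycles}
\subsection{Definitions and Review}
In iteration $0$ the variable nodes send messages determined by their received values. Each later iteration consists of a check step, a variable step and a decision. The rules do not depend on $\ell$, but they may use fresh independent coins.

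In this section, a \emph{message} is a variable-to-check message on a given edge in a given iteration. It is computed from $N$ \emph{parents} of the preceding iteration, which come in $d$ groups of size $\dr-1$. Unrolling this relation gives the computation tree, whose entries correspond to non-backtracking walks in $\graph$. A message is \emph{free} if no node of $\graph$ occurs twice in its computation tree. Given $\graph$, a free message has the distribution computed by DE.

\begin{lemma}[Two Exceptional Paths]\label{lem:paths}
Let $R=O(\log\log n)$. With probability at least $1-n^{-1+o(1)}$, in the computation tree of every message of iteration $R$, the entries that are not free are covered by two paths from the root to the leaves.
\end{lemma}
\begin{IEEEproof}
A ball of radius $2R$ has $(\log n)^{O(1)}$ edges. When we expose them one by one, the probability of closing a cycle twice is at most $(\log n)^{O(1)}/n^2$. Hence, with the stated probability, each such ball has at most one cycle. Here a double edge counts as a cycle.

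In a connected graph with one cycle, a non-backtracking walk that once steps away from the cycle keeps moving away from it, and its continuations form a tree. The corresponding entry is therefore free. A walk that never steps away follows the unique path to the cycle and then runs around it in one of two directions.
\end{IEEEproof}

\subsection{Belief Propagation}
\begin{theorem}[BP Below the Threshold]\label{th:bp}
Consider BP on a BMS channel for which the bit error probability under DE tends to zero. There is a constant $C$ such that, with probability at least $1-n^{-1+o(1)}$, all bits are decoded correctly in all iterations $\ell\ge C\log\log n$. Moreover, decoding succeeds uniformly.
\end{theorem}
\begin{IEEEproof}
Messages are log-likelihood ratios. The output $x$ of a check with inputs $x_i$ satisfies $e^{-x}\le\sum_ie^{-x_i}$. For two inputs this follows from $e^{-x}=(e^{-x_1}+e^{-x_2})/(1+e^{-x_1-x_2})$, and the general case follows by induction. So a message $\nu$ leaving a node with received value $L$ obeys
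\begin{equation}\label{eq:lower}
\nu\ge L+\sum_{i=1}^d\bigl(\text{smallest parent in group }i-\log\dr\bigr).
\end{equation}

Let $b_\ell=\bE[e^{-\nu/2}]$ be the Bhattacharyya parameter under DE. The DE densities are symmetric \cite[Ch.~4]{RiU08}. Therefore $\bE[e^{-\nu}]\le1$, and the hypothesis implies $b_\ell\to0$. The check inequality gives $b_{\ell+1}\le((\dr-1)b_\ell)^d$. Since $d\ge2$, there is an $R=O(\log\log n)$ with $b_\ell\le\exp(-\log^3n)$ for $\ell\ge R-2$.

By Markov's inequality and the union bound, with probability at least $1-n^{-1+o(1)}$ the conclusion of Lemma~\ref{lem:paths} holds together with the following.
\begin{itemize}
\item All received values, and all free messages of iterations up to $R$, are at least $-2\log n$.
\item All free messages of iterations $R-2$ and $R-1$ are at least $\log^3n$.
\end{itemize}

Fix a computation tree for iteration $R$. By \eqref{eq:lower}, the negative part of an entry is at most $O(\log n)$ plus the sum of the negative parts of its non-free parents. There are at most $2R+1$ non-free entries, so every entry is at least $-\log^2n$.

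Put $Y=\frac12\log^3n$. An entry of iteration $R-1$ or $R$ with at most one non-free parent has a group consisting of free parents. By \eqref{eq:lower} it is at least $Y$. If the root has two non-free parents, then each of these has at most one, so all parents of the root are at least $Y$. But a message whose parents are all at least $Y$ is at least
\[
d(Y-\log\dr)-2\log n\ge Y .
\]
Thus all messages of iteration $R$ are at least $Y$. The last inequality shows that this persists forever, and so all later decisions are correct.

Finally, the computation graph of a given bit for $R$ iterations is a tree with probability $1-o(1)$. Hence $\bE[P_b]$ differs from its DE value by $o(1)$, uniformly in $\ell\le R$. This gives \eqref{eq:uniform}.
\end{IEEEproof}

\subsection{Bounded Decoders and Block Error Probability}
As in \cite{KoU}, fix a set $G_{\mathtt v}$ of \emph{good} inputs to variable nodes and a set $G_{\mathtt c}$ of good inputs to check nodes. Let $\pbad$ be the probability under DE that a check output lies outside $G_{\mathtt v}$.

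\begin{definition}[Closed Pairs and Memory]
The pair $(G_{\mathtt v},G_{\mathtt c})$ is \emph{closed} if every output computed from good inputs is good and every decision computed from good inputs is correct, whatever the received values and coins.

A closed pair has \emph{memory $k$} if the following holds for every chain $\nu_0,\dots,\nu_k$ in which $\nu_{i-1}$ is a parent of $\nu_i$: if all other parents of $\nu_1,\dots,\nu_k$ are good, then $\nu_k$ is good, whatever the value of $\nu_0$. \EEx
\end{definition}

\begin{theorem}[Finite Memory]\label{th:memory}
If an MP decoder has a closed pair of finite memory and $\pbad\to0$, then the conclusions of Theorem~\ref{th:bp} hold for it.
\end{theorem}
\begin{IEEEproof}
Let $k$ be the memory, and let $x_\ell\le d\pbad$ be the DE probability that a message is bad. If at most one of the $N^k$ ancestors in generation $k$ is bad, then the message is good. Hence $x_{\ell+k}\le N^{2k}x_\ell^2$. So there is an $R=O(\log\log n)$ with $x_\ell\le n^{-3}$ for $\ell\ge R-2k$. We may therefore assume that all free messages of iterations $R-2k,\dots,R$ are good and that the conclusion of Lemma~\ref{lem:paths} holds.

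Consider a computation tree for iteration $R$. Suppose that its two exceptional paths share exactly the generations $0,\dots,j$. If $j\ge k$, the root is good by the memory condition. If $j<k$, the memory condition applies separately to the two paths from generation $j+1+k$ to generation $j+1$. Then all of generation $j+1$ is good, and hence so is the root. Since the pair is closed, all messages remain good after iteration $R$. We conclude as in Theorem~\ref{th:bp}.
\end{IEEEproof}

\begin{example}[The Block Error Conjecture]
For a good pair of strength $\beta<1$ in the sense of \cite{KoU}, $d-1$ good inputs at a variable node force a good output. Such a pair is closed and has memory $1$. Hence $\pbad\to0$ implies $\lim_n\limsup_\ell\bE[P_B]=0$, as conjectured there. This applies to GalB for $\dl\ge5$. \EEx
\end{example}

\begin{example}[MS$(M)$ and BP$(M)$]\label{ex:bounded}
These decoders clip the check outputs to $[-M,M]$. Let the received values lie in $[-A,A]$. Put $a=0$ for MS$(M)$ and $a=\log(\dr-1)$ for BP$(M)$, and assume $(\dl-2)M>A+a$. Then $G_{\mathtt v}=\{M\}$, $G_{\mathtt c}=[M+a,\infty)$ is a closed pair. Along a chain with good side inputs, the check output is at least $-M$ and gains at least $(\dl-2)M-A-a$ per step until it reaches $M$. So the memory is finite. \EEx
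\end{example}

\begin{corollary}[BSC and MS$(M)$]
Let $M\ge2$ be an integer, and map the outputs of the BSC$(\epsilon)$ to $\pm1$. If the bit error probability of MS$(M)$ under DE tends to zero, then the conclusions of Theorem~\ref{th:bp} hold.
\end{corollary}
\begin{IEEEproof}
By Example~\ref{ex:bounded} it suffices to show that under DE the check output equals $M$ with probability tending to one. We may assume $0<\epsilon\le\frac12$. The output is at least $1$ with probability tending to one, since a wrong received value and $\dl$ nonpositive inputs cause an error.

Inputs that are at least $j$ give a variable output of at least $dj-1$. This is at least $j+1$ unless $\dl=3$ and $j=1$. In that case let $x$ be the upper limit of the probability that a variable output is at most $1$. Then $x\le\epsilon(1-(1-x)^{\dr-1})^2$. If $x>0$, then DE for BP on the erasure channel BEC$(\epsilon)$ never falls below $x$. This is impossible, because the BSC$(\epsilon)$ is degraded with respect to the BEC$(\epsilon)$ and BP is optimal on trees. Induction on $j$ completes the proof.
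\end{IEEEproof}

\section{Sufficient Condition Based on a Marking Process}\label{sec:marking}
For GalB with $\dl\le4$, a bad message can travel indefinitely along wrongly received bits, so the memory is infinite. We use a marking process similar to that of \cite{KoU}. The difficulty there is that the starting set depends on the graph and the noise. We avoid it by a union bound over all small starting sets.

Call a received value \emph{robust} if a variable node with this value emits a good message whenever at most one of the $d$ inputs is bad, whatever the coins. Let $p_{\rm f}$ be the probability that a received value is not robust.

\begin{theorem}[Subcritical Decoders]\label{th:marking}
If an MP decoder has a closed pair with $Np_{\rm f}<1$ and $\pbad\to0$, then decoding succeeds uniformly.
\end{theorem}
\begin{IEEEproof}
Take $\alpha\in(0,\frac12)$ and $\beta>0$ with $N(p_{\rm f}+2\alpha)\le1-2\beta$. Let $0<\delta\le\alpha\beta/\dr$. Fix a set $S$ of at most $\delta n$ checks and mark them.

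We expose the graph and the noise in steps. In each step, match an unmatched socket of a marked check, and visit the variable at its other end. If this variable is new and robust, do nothing more. Otherwise \emph{expand} it: match its remaining sockets and mark all its checks. Stop when no marked check has an unmatched socket.

In each of the first $\lceil\alpha n\rceil$ steps, the conditional probability of an expansion is at most $p_{\rm f}+\alpha/(1-\alpha)\le p_{\rm f}+2\alpha$. Each step uses up a socket, and each expansion supplies at most $N$ new ones. To last $\lceil\alpha n\rceil$ steps, the process therefore needs at least $(1-\beta)\alpha n/N$ expansions. By comparison with a binomial variable, this has probability at most $e^{-\gamma n}$ for large $n$, where $\gamma>0$ does not depend on $\delta$. Choose $\delta$ so small that there are at most $e^{\gamma n/2}$ sets $S$. With probability $1-o(1)$, the process then visits at most $\alpha n$ variables for every $S$.

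Now let $S$ be the set of checks to which a bad message is sent in iteration $t$. For large fixed $t$, DE and Markov's inequality give $|S|\le\delta n$ with probability at least $1-\alpha-o(1)$. When the process stops, a variable adjacent to an unmarked check either has no marked neighbor, or is robust and has exactly one edge to a marked check. By induction, unmarked checks receive only good messages from iteration $t$ on. So only visited variables can be wrong later, and $\sup_{\ell>t}\bE[P_b]\le2\alpha+o(1)$. Since $\alpha$ can be arbitrarily small, the claim follows.
\end{IEEEproof}

\begin{corollary}[BSC and GalB]\label{cor:galb}
Consider GalB as in \cite{KoU}, with majority votes and random tie-breaking. For every $\epsilon$ below the DE threshold $\epsilon^{\rm GalB}$, decoding succeeds uniformly.
\end{corollary}
\begin{IEEEproof}
Let good mean correct. For $\dl\ge5$ we have $p_{\rm f}=0$. For $\dl\in\{3,4\}$ we have $p_{\rm f}=\epsilon$, so it suffices to prove $\epsilon^{\rm GalB}\le1/N$. Let $x$ be the DE error probability of a message, and put $y=(1-(1-2x)^{\dr-1})/2$.

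For $\dl=3$, DE maps $x$ to $\epsilon(2y-y^2)+(1-\epsilon)y^2$. The slope at zero is $N\epsilon$, so DE fails if $N\epsilon>1$.

For $\dl=4$, DE maps $x$ to $\epsilon(3y-y^3)/2+(1-\epsilon)(3y^2-y^3)/2$, which is increasing in $x$. At $x=\epsilon=1/N\le1/12$ we have $y\ge(1-e^{-2/3})/2>0.24$. The image is then at least $0.35\epsilon+0.079(1-\epsilon)>\epsilon$, so DE fails at $\epsilon=1/N$.
\end{IEEEproof}

\section{Failure of the Exchange Above the Threshold}\label{sec:fail}
\subsection{Main Result and Outline}
Put $\Lambda=\log\dr$ and $q=e^{-\sqrt{\dr}}$, and define a channel $W_\epsilon$ as follows. With probability $1-q$ the bit passes through the BSC$(\epsilon)$. With probability $q$ it is a \emph{probe}: a reliability $\lambda$ is drawn uniformly from $\{\Lambda/\dr,2\Lambda/\dr,\dots,\Lambda\}$, and the bit passes through the BSC$(1/(1+e^\lambda))$. The receiver is told which channel was used.

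These are finite-output BMS channels, ordered by degradation. For large $\dr$ the family has a positive BP threshold, since $b_0\le q+2\sqrt\epsilon$ and $b_{\ell+1}\le((\dr-1)b_\ell)^d$.

\begin{theorem}[The Limits Need Not Commute]\label{th:fail}
Let $\dl\ge3$, and let $\dr$ be sufficiently large in terms of $\dl$. Consider BP on $W_\epsilon$, with the true log-likelihood ratios. For all but countably many $\epsilon$ with $1\le\epsilon\,\dr\Lambda^{20}\le2$,
\[
\liminf_{n\to\infty}\limsup_{\ell\to\infty}\bE[P_b(\graph,\epsilon,\ell)]
\ \ge\ \lim_{\ell\to\infty}\lim_{n\to\infty}\bE[P_b(\graph,\epsilon,\ell)]+\frac q\dr .
\]
\end{theorem}

Discussion: In this regime almost all check messages have nearly the same reliability, which follows a scalar recursion. The symmetry of the densities holds DE at a fixed point of this recursion. But the slope there is close to $-d$, and on a finite graph the symmetry is not exact. The probes serve only to turn the resulting oscillation into bit errors.

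An instability transverse to the symmetry (Nishimori) condition was identified by Caltagirone, Krzakala and Zdeborov\'a \cite{CKZ} in the state evolution of approximate message passing. Oscillations of parallel BP have been observed numerically for LDPC codes \cite{ZLTW} and in group testing \cite{CHLP}. Our task is to prove that on a sparse graph the instability is triggered, and recurs at a rate independent of $n$.

Section~\ref{sec:scalar} shows that the scalar recursion is approximately valid for all times. Section~\ref{sec:sep} shows that two runs of the decoder near the fixed point drift apart, even if their initial distance is far below the error of that approximation. Section~\ref{sec:together} combines the two facts.

\subsection{Typical Graphs and Noise Realizations}
From now on, implied constants depend only on $\dl$, and $\tO(x)$ stands for a quantity of absolute value at most $\Lambda^{O(1)}x$. The degree $\dr$ is large, and it is fixed while $n\to\infty$. Put
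\[
\theta=\dr^{-1/20},\quad\eta=\dr^{-1/100},\quad w=\dr^{-1/400},\quad
L=\log\frac{1-\epsilon}{\epsilon},\quad c=(\dr-1)e^{-L},\quad\tau=\frac{1-e^{-2c}}2 .
\]
Both $c$ and $\tau$ are of order $\Lambda^{-20}$.

For an edge $\ed$, let $C(\ed)$ be the other $\dr-1$ edges at its check, and let $V(\ed)$ be the other $d$ edges at its variable. The \emph{parents} of $\ed$ are the edges $\fd\in V(\ed')$ with $\ed'\in C(\ed)$. Counted with multiplicity, each edge has $N$ parents and is a parent of $N$ edges.

Let $y_\ed$ and $L_\ed\le L$ be the received sign and reliability at the variable of $\ed$. Let $\sigma_\ed$ be the product of the received signs at its check. The check is \emph{unsatisfied} if $\sigma_\ed=-1$. Write the check-to-variable message on $\ed$ as $y_\ed\sigma_\ed h^\ell_\ed$. Then $h^0=0$ and BP reads
\begin{equation}\label{eq:bp}
h^{\ell+1}_\ed=B\Bigl(\Bigl(L_{\ed'}+\sum_{\fd\in V(\ed')}\sigma_\fd h^\ell_\fd\Bigr)_{\ed'\in C(\ed)}\Bigr),
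\qquad B(x)=2\artanh\prod_i\tanh\frac{x_i}2 .
\end{equation}
With $\psi(a)=-\log\tanh a$ and $a_i=\artanh e^{-|x_i|}$, we have for nonzero $x_i$
\begin{equation}\label{eq:B}
|B(x)|=\psi\Bigl(\sum_ja_j\Bigr),\qquad
|\partial_iB(x)|=\frac{\sinh2a_i}{\sinh(2\sum_ja_j)} .
\end{equation}
Since $\sinh$ is superadditive and $B$ is smooth, $\sum_i|\partial_iB|\le1$ everywhere.

Means $\av{x}$, norms $\|x\|_p$ and densities refer to the uniform probability measure on the edges. A set of checks is identified with the set of its edges. A \emph{check function} is a vector that is constant at each check. Let $(\Pi x)_\ed$ be the average of $x$ over the check of $\ed$, and let $(\Pi^\circ x)_\ed$ be its average over $C(\ed)$. Thus
\begin{equation}\label{eq:pi}
\Pi^\circ x-\Pi x=(\Pi x-x)/(\dr-1).
\end{equation}
Define
\[
(V_\chi\xi)_\ed=\sum_{\fd\in V(\ed)}\xi_\fd\prod_{\fd'\in V(\ed)\setminus\{\fd\}}\chi_{\fd'},
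\qquad
U(x)_\ed=(\dr-1)\artanh\exp\Bigl(-L-\sum_{\fd\in V(\ed)}\sigma_\fd x_\fd\Bigr).
\]
We use $U$ only for $\|x\|_\infty=O(\log\Lambda)$. There $U(x)_\ed=c\prod_{\fd\in V(\ed)}e^{-\sigma_\fd x_\fd}+\tO(\dr^{-2})$, and the same approximation holds for the first two derivatives. In particular, all these quantities are $\tO(1)$. Finally, let $\mathcal Z_0=\{0\}$ and
\[
\mathcal Z_{j+1}=\bigl\{\psi(\max\{\Pi^\circ U(z)+b,\,c^{\dl}\}):\ z\in\mathcal Z_j,\ b\in[-\dr,\dr]\bigr\},
\]
where scalar functions act coordinatewise.

\begin{definition}[Typical Pairs]
A graph and noise realization $(\graph,\errors)$ is \emph{typical} for $\epsilon$ if the following hold.
\begin{itemize}
\item[(T1)] For all check functions $\xi,\chi$ with $\|\chi\|_\infty\le1$, we have $\|\Pi V_\chi\xi-d\av\xi\av\chi^{d-1}\|_2\le\theta\|\xi\|_2$.
\item[(T2)] Every set of $s\le e^{-8\Lambda^3}n$ nodes spans at most $(1+\Lambda^{-2})s$ edges.
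\item[(T3)] For each $j\le\dr$ and $z\in\mathcal Z_j$, we have $|\Pi U(z)-\av{U(z)}|\le\eta/4$ outside a set of density at most $q^2$.
\item[(T4)] All checks outside a set of density at most $q^2$ are \emph{balanced}. This means that, for each $i$, the fraction of their edges $\ed$ with exactly $i$ unsatisfied checks on $V(\ed)$ is within $\eta$ of $\binom di\tau^i(1-\tau)^{d-i}$.
\item[(T5)] The sets $\{\sigma=-1\}$ and $\{y\sigma=-1\}$ have densities within $\eta$ of $\tau$. There are at most $1.1qn$ probes. At most $2\dl\dr q^2n$ probe edges share their check with another probe edge. The fraction of variables with any given channel output and given values of $\sigma$ on their $\dl$ edges is within $q^2$ of the corresponding probability on the tree.
\item[(T6)] For $1\le\ell\le\dr$, the mean $\av{1/(1+e^{|h^\ell|})}$ is within $\eta$ of the fraction of wrong check messages, a zero counting as one half. \EEx
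\end{itemize}
\end{definition}

\begin{lemma}[Typicality]\label{lem:typ}
For each $\epsilon$ in the given range, $(\graph,\errors)$ is typical with probability $1-o_n(1)$. With the same probability, the estimate in (T6) holds for any one further fixed $\ell$.
\end{lemma}
The proof is in Appendix~\ref{app:typ}.

\subsection{A Scalar Recursion for All Iterations}\label{sec:scalar}
Let $h_*=\psi(c)=\log\frac{1-\tau}\tau$, and define
\[
g(\mu)=(1-\tau)e^{-\mu}+\tau e^\mu=2\sqrt{\tau(1-\tau)}\cosh(\mu-h_*/2),
\qquad\varphi(\mu)=\psi(c\,g(\mu)^d).
\]
Then $g\ge\sqrt c$, $g(0)=g(h_*)=1$, and $\varphi(0)=\varphi(h_*)=h_*$. The map $\varphi$ is symmetric about $h_*/2$ and decreases to the right of this point. Also, $\varphi'=-d(1+O(c))$ within distance $w$ of $h_*$. Hence
\begin{equation}\label{eq:repel}
|\varphi(\mu)-h_*|\ge\tfrac32w\quad\text{unless }|\mu-h_*|\le w\text{ or }|\mu|\le w .
\end{equation}

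Consider a probe whose $\dl$ checks are independently unsatisfied, with probability $\tau$ if it is received correctly and $1-\tau$ otherwise. Let $Q(\mu)$ be the error probability of the rule that flips its received sign when $\lambda+\mu\sum_i\sigma_i<0$. For $\mu=h_*$ this is the Bayes rule. Therefore
\begin{equation}\label{eq:Q}
Q(\mu)\ge Q(h_*)\ \text{ for all }\mu,\qquad
Q(\mu)\ge Q(h_*)+w^2\Lambda^{-O(1)}\ \text{ if }|\mu-h_*|>w .
\end{equation}
To see the second claim, consider the values of $\lambda$ at distance between $w$ and $2w$ from $\dl h_*$, on the side of $\dl\mu$. They have probability at least $w/(2\Lambda)$. For each of them the two rules disagree when all checks are unsatisfied. The resulting loss is $(1-\tau)^{\dl}(1+e^\lambda)^{-1}|e^{\lambda-\dl h_*}-1|\ge w\Lambda^{-O(1)}$.

\begin{lemma}[Scalar Recursion]\label{lem:scalar}
For a typical pair there are numbers $\alpha_\ell$ with $2c^{\dl}\le\alpha_\ell\le\tO(1)$ such that, with $\mu_\ell=\psi(\alpha_\ell)$, the following hold for every $\ell\ge1$.
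\begin{itemize}
\item[(a)] $h^\ell_\ed\in\psi([\alpha_\ell-\eta,\alpha_\ell+\eta])$ outside a set of density at most $2\dr q$.
\item[(b)] $\mu_{\ell+1}=\varphi(\mu_\ell)+\tO(\eta)$.
\item[(c)] The fraction of wrong decisions in iteration $\ell$ is $(1-q)\epsilon+qQ(\mu_\ell)+\tO(\eta q)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Put $M_0=\psi(c^{\dl})$ and $M_{j+1}=\psi(ce^{-dM_j}/3)$ for $j<50$. These numbers increase with $j$ and are $O(\log\Lambda)$. Let $H_j^\ell$ be the set of checks that have an edge with $|h^\ell_\ed|>M_j$. Let $\hat h^\ell$ be $h^\ell$ clipped to $[-M_{50},M_{50}]$, and define
\[
U^\ell=U(\hat h^\ell),\qquad\alpha_{\ell+1}=\av{U^\ell},\qquad
D_{\ell+1}=\{|\Pi U^\ell-\alpha_{\ell+1}|>\eta/2\}.
\]
Call $\ed$ \emph{plain} at time $\ell+1$ if $C(\ed)$ contains no probe edge and no parent of $\ed$ is clipped at time $\ell$. In that case $h_\ed^{\ell+1}=\psi((\Pi^\circ U^\ell)_\ed)$. By \eqref{eq:pi}, a plain edge outside $D_{\ell+1}$ satisfies the inclusion in (a). Let $O_\ell$ consist of $D_\ell$ and of the checks that have an edge which is not plain at time $\ell$. We prove by induction that
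\begin{equation}\label{eq:ind}
\av{\one_{D_\ell}}\le\eta\dr q,\qquad\av{\one_{O_\ell}}\le2\dr q,\qquad\alpha_\ell\ge2c^{\dl}.
\end{equation}
Assume this at times $1,\dots,\ell$, where $\ell\ge0$, and put $\mu_0=0$.

\emph{Large messages are rare.} Suppose that $\Pi V_1\one_{H_j^i}<\frac12$ at some check. Then each output of this check at time $i+1$ has at least $(\dr-1)/3$ inputs of magnitude at most $L+dM_j$. By \eqref{eq:B}, the check is not in $H_{j+1}^{i+1}$. So if $H_j^i$ has density $x\le2\dr q$, then (T1) bounds the density of $H_{j+1}^{i+1}$ by $4(dx+\theta\sqrt x)^2\le16\theta^2x$. We have $H_0^i\subseteq O_i$ for $1\le i\le\ell$, and $H_j^0=\emptyset$. It follows that
\begin{equation}\label{eq:high}
\av{\one_{H_{50}^\ell}}\le(16\theta^2)^{50}\,2\dr q\le q\dr^{-3}.
\end{equation}

\emph{The mean.} Outside a set of density $2\dr q$ we have $\hat h^\ell=\mu_\ell+\tO(\eta)$. Apply (T1), after rescaling, with $\xi=\chi=e^{-\sigma\mu_\ell}$, and use (T5). This gives
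\begin{equation}\label{eq:mean}
\alpha_{\ell+1}=c\,g(\mu_\ell)^d+\tO(\eta)\ge c^{1+d/2}-\tO(\eta)\ge2c^{\dl}.
\end{equation}

\emph{Fluctuations.} We compare the decoder with a member of one of the families $\mathcal Z_j$. Let $i_0=\max\{0,\ell-\dr\}$ and $z^{i_0}=0$. Define recursively
\[
\Delta^i=U^i-U(z^i),\qquad b_i=\av{\Delta^i},\qquad
z^{i+1}=\psi(\max\{\Pi^\circ U(z^i)+b_i,c^{\dl}\}).
\]
Then $z^i\in\mathcal Z_{i-i_0}$. Put $E_i=\|\Pi\Delta^i-b_i\|_2+\dr^{-1/2}\|\Delta^i\|_2$. We claim that
\begin{equation}\label{eq:contract}
E_{i+1}\le\tO(\eta)E_i+\tO(\theta)\sqrt{\dr q},\qquad i_0\le i<\ell .
\end{equation}

Let $Y$ be the exceptional set of $z^i$ in (T3), and let $X=Y\cup O_{i+1}$. Let $x$ equal $z^{i+1}$ on $X$ and $\hat h^{i+1}$ elsewhere. Since $\av{U(z^i)}+b_i=\alpha_{i+1}$, outside $Y$ the cutoff in $z^{i+1}$ is inactive, and both $x$ and $z^{i+1}$ equal $\mu_{i+1}+\tO(\eta)$. Introduce the check function
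\[
\xi=\one_{X^c}\bigl(\psi(\Pi U^i)-\psi(\Pi U(z^i)+b_i)\bigr).
\]
The first two derivatives of $\psi$ are $\tO(1)$ on $[c^{\dl},\infty)$. Together with \eqref{eq:pi}, this gives
\[
\|\xi\|_2=\tO(E_i),\qquad\|x-z^{i+1}-\xi\|_2=\tO(1/\dr)\|\Delta^i\|_2=\tO(\dr^{-1/2})E_i .
\]
Let $\chi=e^{-\sigma\mu_{i+1}}$. In the mean value formula for $U(x)-U(z^{i+1})$, replace the derivative by its value at the constant vector $\mu_{i+1}$. We get
\[
\|U(x)-U(z^{i+1})+cV_\chi(\sigma\chi\xi)\|_2\le\tO(\eta)E_i+\tO(q),
\]
where the last term accounts for the edges $\ed$ for which $V(\ed)$ meets $Y$. The vector $V_\chi(\sigma\chi\xi)$ has norm $\tO(E_i)$. By (T1), its image under $\Pi$ is within $\tO(\theta)E_i$ of a constant. Finally, $|U^{i+1}-U(x)|\le\tO(1)V_1\one_X$ pointwise. The right side has norm $\tO(1)\sqrt{\dr q}$, and by (T1) its image under $\Pi$ has norm $\tO(\theta)\sqrt{\dr q}$. Since $b_{i+1}$ is the constant closest to $\Pi\Delta^{i+1}$, these estimates add up to \eqref{eq:contract}.

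Either $i_0=0$ and $E_{i_0}=0$, or $\ell-i_0=\dr$ and $E_{i_0}=\tO(1)$. In both cases $E_\ell=\tO(\theta)\sqrt{\dr q}$. By (T3) and Chebyshev's inequality, $D_{\ell+1}$ has density at most $q^2+\tO(\theta^2/\eta^2)\dr q\le\eta\dr q$. By (T5) and \eqref{eq:high}, $O_{\ell+1}$ has density at most $\eta\dr q+1.1\dr q+dq\dr^{-2}\le2\dr q$. This completes the induction. Parts (a) and (b) follow from \eqref{eq:ind} and \eqref{eq:mean}.

\emph{Decisions.} A variable that is not a probe and has no neighbor in $H_{50}^\ell$ keeps its received sign, because $\dl M_{50}<L$. Next, consider the probe edges that violate the inclusion in (a). Apart from $O(\dr q^2n)$ of them, each is the only probe edge at its check. That check then lies in $D_\ell$ or has a clipped parent, and there are at most $2\eta\dr qm=O(\eta qn)$ such checks. All other probes decide as in the definition of $Q(\mu_\ell)$, unless $\lambda+\mu_\ell\sum_i\sigma_i=\tO(\eta)$. On the tree, the law of a probe and its checks is within $O(1/\dr)$ of the law used to define $Q$. Hence (T5) gives (c).
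\end{IEEEproof}

Call $\ell\ge1$ \emph{calm} if $|\mu_\ell-h_*|\le w$. Suppose that the estimate in (T6) holds at time $\ell$. Then (a) and (T5) give $1/(1+e^{\mu_\ell})=\tau+\tO(\eta)$, and so
\begin{equation}\label{eq:early}
\mu_\ell=h_*+\tO(\eta).
\end{equation}
In particular, the times $1,\dots,\dr$ are calm. By Lemma~\ref{lem:typ}, \eqref{eq:early} holds with probability $1-o_n(1)$ for each fixed $\ell\ge1$. With $P_*=(1-q)\epsilon+qQ(h_*)$, part (c) yields
\begin{equation}\label{eq:de}
\lim_{\ell\to\infty}\lim_{n\to\infty}\bE[P_b(\graph,\epsilon,\ell)]=P_*+\tO(\eta q).
\end{equation}
The outer limit exists because the DE error probability of BP is nonincreasing.

\subsection{Separation of Trajectories}\label{sec:sep}
Fix a pair that is typical for $\epsilon$. Let $h^t$ and $\bar h^t$ be two solutions of \eqref{eq:bp}, now with arbitrary initial values. The second may use a reliability $\bar L$ in place of $L$, where $|L-\bar L|\le w$. By the mean value formula, their difference $\delta^t=h^t-\bar h^t$ satisfies $\delta^{t+1}=J_t\delta^t+u^t$, where
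\begin{equation}\label{eq:J}
(J_tx)_\ed=\sum_{\ed'\in C(\ed)}\beta^t_{\ed\ed'}\sum_{\fd\in V(\ed')}\sigma_\fd x_\fd,
\qquad\sum_{\ed'\in C(\ed)}|\beta^t_{\ed\ed'}|\le1 .
\end{equation}
Here $u^t_\ed$ is $L-\bar L$ times the sum of $\beta^t_{\ed\ed'}$ over the non-probe edges $\ed'$. The matrix $P_t=-J_t/d$ does not increase the supremum norm.

Call $\ed'$ \emph{suspect} if all checks on $V(\ed')$ are unsatisfied. Define a stochastic matrix $K$ as follows. If the check of $\ed$ is balanced, then $(Kx)_\ed$ is the average of $x_\fd$ over the suspect edges $\ed'$ of this check and over $\fd\in V(\ed')$. Otherwise $(Kx)_\ed=\av x$.

Let $x$ be a check function with mean zero, and let $\chi=\one_{\{\sigma=-1\}}$. On balanced checks, $Kx=(1+\tO(\eta))d^{-1}\tau^{-d}\,\Pi V_\chi(\chi x)$. By (T1) and (T4), $Kx$ is within $\tO(\eta)\|x\|_2$ of a constant. Moreover, $K$ fixes constants and takes values in check functions. So for $k=\lceil\Lambda^3\rceil$ and every $x$,
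\begin{equation}\label{eq:mix}
\|K^kx-\av{K^kx}\|_2\le\dr^{-k/200}\|x\|_\infty .
\end{equation}

For $\mu\in\{0,h_*\}$, call $\ed$ \emph{$\mu$-regular} at time $t$ if its check is balanced and has no probe, and both solutions are within $2w$ of $\mu$ on all its parents. On the segment between the two inputs, the sum $\sum_ja_j$ in \eqref{eq:B} is then $c(1+O(w))$, because $g(\mu)=1$. Hence
\[
\beta^t_{\ed\ed'}=(1+O(c))\,\dr^{-1}\prod_{\fd\in V(\ed')}e^{-\sigma_\fd\mu}.
\]
These weights sum to $1+O(c)$. For $\mu=0$, all but $O(c)$ of the weight is on edges whose $d$ further checks are satisfied. For $\mu=h_*$, all but $O(c)$ of it is on suspect edges, since $(\tau e^{h_*})^d=1-O(c)$. So at a $\mu$-regular edge, $u^t_\ed=(1+O(c))(L-\bar L)$ and
\begin{equation}\label{eq:rows}
(J_t\one)_\ed=d+O(c)\ \text{ if }\mu=0,\qquad
(P_tx)_\ed=(Kx)_\ed+O(c)\|x\|_\infty\ \text{ if }\mu=h_* .
\end{equation}

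The remaining edges are few, but they may move with time, and we know nothing about their messages. The next lemma, proved in Appendix~\ref{app:small}, shows that they cannot sustain a competing instability.

\begin{lemma}[Small Sets]\label{lem:small}
Assume (T2). Let $j=\lceil\Lambda^2\rceil$, $p=\Lambda^7$ and $\rho'=e^{-\Lambda^4/300}$. Let $P$ be a product of $j$ matrices $-J/d$, each $J$ being of the form \eqref{eq:J}. Then $\|\one_SPx\|_p^p\le\frac14\|x\|_p^p$ for every $x$ and every set $S$ of density at most $\rho'$.
\end{lemma}

\begin{lemma}[Separation]\label{lem:sep}
Let $\rho=e^{-\Lambda^5}$ and $s\ne0$. Suppose that for each $0\le t\le T$, each of the two solutions is within $2w$ of $h_*$ outside a set of density at most $\rho$. Suppose also that $|L-\bar L|\le c|s|$, that $\|\delta^0\|_\infty\le4|s|$, and that $|\delta^0-s|\le c\Lambda^2|s|$ outside a set of density at most $\rho$. Then $(3/2)^T|s|\le1$.
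\end{lemma}
\begin{IEEEproof}
Put $x^t=\delta^t/(s(-d)^t)$. Then $\|x^{t+1}-P_tx^t\|_\infty\le c2^{-t-1}$. We construct numbers $s_t>0$, with $s_0=1$, such that
\begin{itemize}
\item[(i)] $|s_t/s_{t-1}-1|\le2ck^2$ if $t\ge1$;
\item[(ii)] $|x^t-s_t|\le ck^2s_t$ outside a set $S_t$ of density at most $\rho'$;
\item[(iii)] $\|x^t\|_p\le5s_t$.
\end{itemize}
Property (i) implies $s_t\ge(3/4)^t$. So the forcing terms from time $t$ onward have total supremum norm at most $cs_t$. At each time, the edges that are not $h_*$-regular have density at most $3N\rho$. The edges that meet such an edge within $k$ generations of ancestors therefore have density at most $e^{-\Lambda^5/2}$.

For $t\le k$ take $s_t=1$. Then (iii) holds even in the supremum norm, and (ii) follows from \eqref{eq:rows} and $K\one=\one$.

Now let $t>k$, and assume (i)--(iii) at all earlier times. Write $\bar s=s_{t-k}$. Let $\zeta$ be $x^{t-k}$ clipped to $[-10\bar s,10\bar s]$. By (iii), clipping affects a set of density at most $2^{-p}$. Using \eqref{eq:rows} $k$ times, we get $x^t=K^k\zeta+O(ck\bar s)$ outside a set of density at most $e^{-\Lambda^5/2}+N^k2^{-p}$. Define $s_t=\av{K^k\zeta}$. By \eqref{eq:mix} and Chebyshev's inequality,
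\[
x^t=s_t+O(ck\bar s)\quad\text{outside a set $S_t$ of density at most }\rho'.
\]
Choose an edge outside $S_t$ that is $h_*$-regular at time $t-1$ and has no parent in $S_{t-1}$. Evaluating $x^t$ at this edge gives $|s_t-s_{t-1}|\le ck^2s_{t-1}+O(ck\bar s)$. Since $\bar s=(1+O(ck^3))s_{t-1}$, both (i) and (ii) follow.

For (iii), apply Lemma~\ref{lem:small} to the last $j$ steps:
\[
\|\one_{S_t}x^t\|_p\le4^{-1/p}\,5s_{t-j}+cs_{t-j}\le4^{-1/p}\,5s_t\,(1+O(ck^3)).
\]
As $pck^3=O(\Lambda^{-4})$, we obtain $\|x^t\|_p^p\le\frac12(5s_t)^p+(2s_t)^p\le(5s_t)^p$. This completes the construction.

At time $T$, some edge outside $S_T$ has $|\delta^T_\ed|\le4w$. Hence $\frac12|s|d^T(3/4)^T\le4w$, which implies the claim.
\end{IEEEproof}

\subsection{Completing the Proof}\label{sec:together}
\begin{lemma}[First Escape]\label{lem:escape}
There is a countable set of values of $\epsilon$ outside of which every typical pair, of every blocklength, has a time that is not calm.
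\end{lemma}
\begin{IEEEproof}
The output alphabet of $W_\epsilon$ is finite and does not depend on $\epsilon$. So there are only countably many pairs $(\graph,\errors)$. Fix one. It suffices to show that there are only finitely many $\epsilon$ for which this pair is typical and all times are calm.

Otherwise two such parameters have reliabilities with $0<|L-\bar L|\le e^{-\dr}$. Compare the two decoders. By Lemma~\ref{lem:scalar}(a), at each time $t\ge1$ each of them is within $2w$ of $h_*$ outside a set of density $2\dr q$. We have $\delta^0=0$. Let $t=\lceil\Lambda\rceil$. By \eqref{eq:J} and \eqref{eq:rows},
\[
\|\delta^t\|_\infty\le|L-\bar L|\frac{d^t}{d-1},\qquad
\delta^t=(L-\bar L)\Bigl(\frac{1-(-d)^t}{1+d}+O(ctd^t)\Bigr),
\]
the latter outside a set of density $O(tN^{t+1}\dr q)\le\rho$. So Lemma~\ref{lem:sep} applies from time $t$ on, with $s=(L-\bar L)(1-(-d)^t)/(1+d)$ and with arbitrarily large $T$. This contradicts $s\ne0$.
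\end{IEEEproof}

After an escape the messages can become almost zero, which nearly restarts the decoder. We must rule out that it then stays calm for a time that grows with $n$.

\begin{lemma}[Recurrence]\label{lem:recur}
There is a $T=\tO(1)$ such that, for a typical pair, if $\ell$ is not calm then one of $\ell+1,\dots,\ell+T$ is not calm.
\end{lemma}
\begin{IEEEproof}
We always have $\mu_\ell\ge e^{-2\alpha_\ell}\ge e^{-\tO(1)}$. Choose $T=\tO(1)$ so large that this bound forces $(3/2)^{T-1}\mu_\ell>1$. Note that $T\le\dr$.

Suppose that $\ell$ is not calm but the next $T$ times are. By \eqref{eq:repel} and Lemma~\ref{lem:scalar}(b), $\mu_\ell\le w$. Thus $\alpha_\ell\ge2$. Since $\psi'/\psi$ is bounded on $[1,\infty)$, part (a) gives $h^\ell=\mu_\ell(1+O(\eta))$ outside a set of density $2\dr q$. Replace the exceptional coordinates by $\mu_\ell$, and let $\tilde h^t$ be the solution of \eqref{eq:bp} that starts from the resulting vector. For $t\le T$, it agrees with $h^{\ell+t}$ outside a set of density $2\dr qN^T\le\rho/2$.

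Compare $\tilde h^t$ with the original run $h^t$, which starts from zero and is calm at times $1,\dots,T$. At time $0$, all edges of balanced checks without probes are $0$-regular. By \eqref{eq:rows}, on these edges $\tilde h^1-h^1=d\mu_\ell(1+O(c))$. By \eqref{eq:J}, $\|\tilde h^1-h^1\|_\infty\le2d\mu_\ell$. Apply Lemma~\ref{lem:sep} to the times $1,\dots,T$, with $s=d\mu_\ell$ and $\bar L=L$. It gives $(3/2)^{T-1}d\mu_\ell\le1$, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:fail}]
Take $\epsilon$ outside the set of Lemma~\ref{lem:escape}. For a typical pair, Lemmas~\ref{lem:escape} and~\ref{lem:recur} show that the times that are not calm have lower density at least $1/T$. Average the fraction of wrong decisions over the first $t$ iterations. By Lemma~\ref{lem:scalar}(c) and \eqref{eq:Q}, the lower limit of this average as $t\to\infty$ is at least
\[
P_*+q\bigl(w^2\Lambda^{-O(1)}-\tO(\eta)\bigr).
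\]
The upper limit of a sequence is at least the lower limit of its averages. By Fatou's lemma and Lemma~\ref{lem:typ}, the displayed quantity is therefore a lower bound on $\liminf_n\limsup_\ell\bE[P_b]$. Now compare with \eqref{eq:de}, and recall that $w^2=\dr^{-1/200}$ and $\eta=\dr^{-1/100}$.
\end{IEEEproof}

\section{Conclusion}
For regular ensembles with $\dl\ge3$, success of DE guarantees that BP succeeds however long it is run. On the BSC the same is true below the thresholds of GalB and bounded MS. Above the threshold, DE can rest at a fixed point that the decoder leaves again and again, so an exchange of limits there requires further hypotheses.

Our counterexample uses large check degrees and a slightly perturbed BSC, and the gap that we prove is very small. We have not decided whether the two bit error limits can differ for the BSC itself, for small degrees, or immediately above the threshold. The last case is the one that matters for finite-length scaling.

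\appendices
\section{Typicality}\label{app:typ}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:typ}]
\emph{(T1).} Let $\mathtt c_i(\mathtt v)$ be the check at the $i$-th socket of the variable $\mathtt v$. With high probability, all check functions $f_1,\dots,f_{\dl}$ bounded by $1$ satisfy
\begin{equation}\label{eq:disc}
\Bigl|\frac1n\sum_{\mathtt v}\prod_if_i(\mathtt c_i(\mathtt v))-\prod_i\av{f_i}\Bigr|\le\dr^{-1/3}.
\end{equation}
Indeed, by multilinearity it suffices to consider the $2^{\dl m}=e^{O(n/\dr)}$ choices with values $\pm1$. For each choice the difference has mean $o_n(1)$, and switching two edges changes it by at most $4/n$. Azuma's inequality bounds the failure probability by $2e^{-\Omega(n\dr^{-2/3})}$.

Put $\kappa=\dr^{1/8}$ and fix $i\ne i'$. With high probability, for every set of $s$ checks with $1\le s\le2m/\kappa$, fewer than $b=\lceil6\dr s/\kappa\rceil$ variables have both $\mathtt c_i$ and $\mathtt c_{i'}$ in the set. Indeed, the failure probability is at most
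\[
\sum_s\binom ms\binom nb\Bigl(\frac sm\Bigr)^{2b}
\le\sum_s\Bigl(\frac{em}s\Bigr)^s\Bigl(\frac{\kappa s}{6m}\Bigr)^b
\le\sum_s\Bigl(\frac sm\Bigr)^s=o_n(1).
\]

Assume both properties. By duality it suffices to prove \eqref{eq:disc} with error $O(\dr^{-1/16})$ when two of the functions, $f_i$ and $f_{i'}$, are only assumed to have $2$-norm one. Set each of these to zero where its magnitude exceeds $\kappa$. This changes their means by at most $1/\kappa$. For the truncated functions, \eqref{eq:disc} gives the error $\kappa^2\dr^{-1/3}=\dr^{-1/12}$.

In each discarded term, one of the two factors exceeds $\kappa$ in magnitude. The terms in which the other is at most $\sqrt\kappa$ contribute at most $2\kappa^{-1/2}$. In the remaining terms, both checks lie in the set where $F=\max\{|f_i|,|f_{i'}|\}$ exceeds $\sqrt\kappa$. This set has at most $2m/\kappa$ elements. View these terms as the edges of a multigraph on it. By the second property, every subgraph has a vertex of degree at most $12\dr/\kappa$. Removing such vertices in turn orients the edges with out-degrees at most $12\dr/\kappa$. The in-degrees are at most $\dr$. By the Cauchy--Schwarz inequality, the contribution is at most $n^{-1}\sqrt{12\dr^2/\kappa}\sum_{\mathtt c}F(\mathtt c)^2=O(\kappa^{-1/2})$.

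\emph{(T2).} Let $b=\lfloor(1+\Lambda^{-2})s\rfloor+1\le3s$. The expected number of sets of $s$ nodes spanning at least $b$ edges is at most
\[
\binom{2n}s\binom{\dr s}b\Bigl(\frac{\dr s}n\Bigr)^b\le\Bigl(\dr^7(s/n)^{\Lambda^{-2}}\Bigr)^s .
\]
In the given range this is at most $\dr^{-s}$, and for fixed $s$ it tends to zero. Hence the sum over $s$ is $o_n(1)$.

\emph{(T3)--(T6).} The empirical mean of a bounded function of a fixed-depth neighborhood converges in probability to its expectation on the tree. So it suffices to check the corresponding statements on the tree, with room to spare.

For (T3), fix the parameters $b$ that define $z\in\mathcal Z_j$. The $\dr$ values of $U(z)$ at a check depend on disjoint branches of the tree. They are independent, identically distributed and $\tO(1)$. By Hoeffding's inequality, their average deviates from its mean by more than $\eta/8$ with probability at most $\exp(-\dr^{0.9})<q^2/2$. The vector $U(z)$ is Lipschitz in the parameters, in the supremum norm and uniformly in $n$. A finite net of parameters therefore gives (T3) for all $z$ at once.

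The same independence gives (T4), because an edge leads to an unsatisfied check with probability $\tau+O(1/\dr)$, independently for the $d$ edges of $V(\ed)$, given that the common variable is received correctly. That event has probability $1-O(1/\dr)$. Condition (T5) follows directly from the independence of the channel uses. Finally, on the tree a BP message $\nu$ has a symmetric density, so its error probability is $\bE[1/(1+e^{|\nu|})]$. This gives (T6) for every fixed $\ell$.
\end{IEEEproof}

\section{Growth on Small Sets}\label{app:small}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:small}]
Increase the numbers $|\beta_{\ed\ed'}|$ until each row sums to one. Then
\[
|(Px)_\ed|\le\sum_\gamma\pi_\ed(\gamma)\,|x_{\mathrm{last}(\gamma)}|,
\]
where $\pi_\ed$ is the law of a non-backtracking walk $\gamma$ of $2j$ steps from the check of $\ed$, and $\mathrm{last}(\gamma)$ is its last edge. At each variable node this walk chooses uniformly among $d\ge2$ continuations. In particular, $\pi_\ed(\gamma)\le2^{-j}$.

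All the walks from $S$ together visit at most $\rho'e^{O(\Lambda^3)}n\le e^{-8\Lambda^3}n$ nodes. Put $\iota=\Lambda^{-2}$. By (T2) and the max-flow min-cut theorem, we can split each edge among these nodes into two nonnegative shares of sum one, held by its endpoints, so that each node holds at most $1+\iota$.

Let $u_i$ be the share of the $i$-th edge of $\gamma$ held by the node that the walk leaves. The node that it enters holds $1-u_i$ of this edge. Its shares of all possible next edges therefore sum to at most $u_i+\iota$. So $u_{i+1}\le u_i+\iota$ at a check node, while at a variable node the conditional mean of $u_{i+1}$ is at most $(u_i+\iota)/2$. It follows that
\[
\bE\sum_{i=1}^{2j}u_i=O(1+j\iota)=O(1).
\]

Give $\gamma$ the weight $R(\gamma)=\prod_i\frac{1-u_i+\dr^{-2}}{1+2\iota}$. At any node, the factors belonging to the edges by which it can be entered sum to at most one. Summing backward, the walks with a given last edge have total weight at most one. Convexity gives $-\log(1-u+\dr^{-2})\le2\Lambda u$ on $[0,1]$. Hence
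\[
\log\frac{\pi_\ed(\gamma)}{R(\gamma)}\le Y:=-j\log2+4j\iota+2\Lambda\sum_iu_i .
\]
Here $\bE[Y]\le-j\log2+O(\Lambda)$ and $|Y|=O(\Lambda^3)$. By Hoeffding's lemma,
\[
\bigl(\bE\,e^{Y/(p-1)}\bigr)^{p-1}\le\exp\bigl(\bE[Y]+O(\Lambda^6/p)\bigr)\le\frac1{4\dr}.
\]
H\"older's inequality now gives
\[
|(Px)_\ed|^p\le\Bigl(\sum_\gamma\pi_\ed(\gamma)\Bigl(\frac{\pi_\ed(\gamma)}{R(\gamma)}\Bigr)^{\frac1{p-1}}\Bigr)^{p-1}\sum_\gamma R(\gamma)|x_{\mathrm{last}(\gamma)}|^p
\le\frac1{4\dr}\sum_\gamma R(\gamma)|x_{\mathrm{last}(\gamma)}|^p .
\]
Each walk arises from at most $\dr$ edges $\ed$. Summing over $\ed\in S$ proves the lemma.
\end{IEEEproof}

\end{document}
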